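\documentclass[a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand\SL{\mathrm{SL}}
\newcommand\GL{\mathrm{GL}}
\newcommand\Gr{\mathrm{Gr}}
\newcommand\Pm{\mathcal{P}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}

\title{The pentagram map on Grassmannians:\\ a short proof of scaling invariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we give a short proof of a theorem of Felipe and Mar\'{\i}~Beffa: the pentagram map on twisted polygons in $\Gr(n,mn)$ commutes with a scaling of the invariants, and so has a Lax representation with a spectral parameter. We show that one linear map takes $m+1$ consecutive vertices of the image of a polygon to the same vertices of the image of the rescaled polygon. The theorem follows by applying this map to the linear relation among those vertices. The proof uses no equation for the pentagram map in coordinates, treats even and odd $m$ together, and holds for every regular polygon with regular image.
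\end{abstract}

\section{Introduction}

The pentagram map sends a planar polygon to the polygon cut out by its shortest diagonals. Schwartz introduced it in \cite{Sch}, and Ovsienko, Schwartz and Tabachnikov \cite{OST} proved that it is completely integrable on the moduli space of twisted polygons. Their proof, like many later ones, depends on a scaling of the coordinates that commutes with the map but changes the monodromy. Khesin and Soloviev \cite{KS} defined a version of the map in $\RP^{m-1}$, verified its scaling invariance in low dimensions and conjectured it in general. Mar\'{\i}~Beffa \cite{MB} settled the conjecture. Felipe and Mar\'{\i}~Beffa \cite{FMB} then extended the map and the theorem to the Grassmannian $\Gr(n,mn)$, $m\ge3$. They write the new invariants as quotients of determinants and find the degree of each determinant through an inductive decomposition of its columns, once for even $m$ and once for odd $m$.

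A much shorter route is known for $n=1$. Izosimov \cite{Iz} encodes a polygon by a difference operator $D_++D_-$ and shows that the map is equivalent to the refactorization equation $\tilde D_+D_-=\tilde D_-D_+$. The scaling comes from the homogeneity of this equation \cite[Section 3.3]{Iz}. The quickest derivation of the equation that we know is due to Izosimov and Khesin \cite[Section 2]{IK}: the difference of its two sides annihilates the polygon and involves only $m$ alternate vertices, so it vanishes when those are in general position. Their computation is stated for scalars, although it can be adapted to matrices. For $m=3$ the Grassmannian map was studied further by Ovenhouse \cite{Ov}, and by Hand and Izosimov \cite{HI}, who obtain the refactorization equation over any stably finite ring and leave higher dimensions aside.

In this paper we prove the theorem of \cite{FMB}, for all $n$ and $m$, without deriving any equation between the old invariants and the new ones. We keep one geometric fact from the works above: $m+1$ consecutive vertices of the image lie in the span of $m$ alternate vertices of the polygon. It appears in \cite[Section 2]{Iz} and underlies the argument of \cite{IK}, which is the closest to ours; for $m=3$ it is also used in \cite{Ov}. Our step is to send these alternate vertices to those of the rescaled polygon by a linear map. This map takes one image to the other along the $m+1$ vertices, and so it carries over the relation that defines the new invariants. There are then no determinants to expand, no operators to multiply, and no passage from polygons to an equation and back. General position is not needed either, and we find that the scaling preserves the exact domain of the map.

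Section 2 fixes the notation, and section 3 recalls the coordinates of \cite{FMB}, which are needed to state the theorem. In section 4 we define the map and prove its scaling invariance; all the work is in lemma \ref{key}. We end with the Lax representation and the invariant spectral curve. None of the proofs relies on a result quoted from elsewhere.

\section{Definitions and notations}

Let $\FF$ be $\R$ or $\CC$, and fix $n\ge1$ and $m\ge3$. By a \emph{block} we mean an $mn\times n$ matrix, and $\langle X,Y,\dots\rangle\subset\FF^{mn}$ denotes the span of all the columns of the blocks $X,Y,\dots$. A point of $\Gr(n,mn)$ is the span of a block of rank $n$. We say that $m$ blocks form a \emph{frame} if their $mn$ columns are a basis of $\FF^{mn}$. For this it is enough that they span.

A \emph{twisted $N$-gon} is a sequence $\wp=(l_k)_{k\in\Z}$ in $\Gr(n,mn)$ together with a \emph{monodromy} $M\in\SL(mn)$ such that $l_{k+N}=Ml_k$. A \emph{lift} of $\wp$ is a sequence of blocks $V=(V_k)$ with $l_k=\langle V_k\rangle$ and $V_{k+N}=MV_k$. The other lifts are then the sequences $(V_kd_k)$, where $d_k\in\GL(n)$ is $N$-periodic. The polygon is \emph{regular} if
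\[
\rho_k=(V_k,V_{k+1},\dots,V_{k+m-1})
\]
is a frame for every $k$. We write $\Pm_N$ for the space of regular twisted $N$-gons modulo $\SL(mn)$.

\section{The moduli space of twisted polygons}

Let $V$ be a lift of a regular twisted $N$-gon. Expanding $V_{k+m}$ in the frame $\rho_k$, we obtain unique $n\times n$ matrices $a_k^i$ such that
\begin{equation}\label{rel}
\sum_{i=0}^m V_{k+i}\,a_k^i=0,\qquad a_k^m=-I_n .
\end{equation}
We call the array $a=(a_k^i)$ the \emph{invariants} of $V$. Equivalently,
\begin{equation}\label{Q}
\rho_{k+1}=\rho_kQ_k(a),\qquad
Q_k(a)=\begin{pmatrix}0&\dots&0&a_k^0\\ I_n&\dots&0&a_k^1\\ \vdots&\ddots&\vdots&\vdots\\ 0&\dots&I_n&a_k^{m-1}\end{pmatrix}.
\end{equation}
The array is $N$-periodic in $k$, and $\prod_{k=0}^{N-1}\det Q_k=\det M=1$. Note that $\det Q_k=(-1)^{n(m-1)}\det a_k^0$ involves only $a_k^0$.

Conversely, take a periodic array with $\prod\det Q_k=1$. Solving (\ref{Q}) from any invertible $\rho_0$ gives a lift of a regular twisted $N$-gon with these invariants and with monodromy $\rho_N\rho_0^{-1}$. Hence $a$ determines the polygon up to $\GL(mn)$. This fixes its class in $\Pm_N$, up to a reflection if $\FF=\R$. Passing to the lift $(V_kd_k)$ changes the invariants by
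\begin{equation}\label{gauge}
a_k^i\longmapsto d_{k+i}^{-1}\,a_k^i\,d_{k+m}.
\end{equation}

To obtain coordinates, \cite{FMB} assumes that $N$ and $m$ are coprime and removes this freedom with the help of the products
\[
A_k=a_k^0a_{k+m}^0\cdots a_{k+(N-1)m}^0,\qquad
B_k=a_{k-m+1}^{m-1}a_{k-m+2}^{m-1}\cdots a_{k-m+N}^{m-1}.
\]

\begin{definition}\label{normal}
An array is \emph{normalized} if
\begin{enumerate}
\item[(i)] the $A_k$ are all equal to one Jordan matrix, with its eigenvalues in a prescribed order;
\item[(ii)] $(B_k)_{i,i+1}=(B_k)_{2,1}$ for all $k$ and $1\le i<n$;
\item[(iii)] $\det Q_k=1$ for all $k$.
\end{enumerate}
\end{definition}

Condition (iii) says that $\det\rho_k$ is constant. In \cite{FMB} the constant is taken to be $1$; this is achieved by multiplying the whole lift by a complex scalar, which does not change $a$. The following proposition is the reason why normalized arrays serve as local coordinates. It comes from \cite[Section 3]{FMB} and plays no part in the proof of scaling invariance, but we include the argument for completeness.

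\begin{proposition}\label{coords}
Let $\FF=\CC$ and let $N$ and $m$ be coprime. Suppose that each $A_k$ has simple spectrum and that $B_k$ has no zero entry in an eigenbasis of $A_k$. Then the lifts of the polygon give at least one normalized array, and only finitely many.
\end{proposition}

\begin{proof}
The change (\ref{gauge}) conjugates $A_k$ and $B_k$ by $d_k$. Since $A_{k+m}=(a_k^0)^{-1}A_ka_k^0$ and $k\mapsto k+m$ is a single cycle modulo $N$, all the $A_k$ are conjugate. So (i) can be met, and it is preserved exactly by the diagonal $d_k$. If $u_i$ is the ratio of the $(i+1)$st diagonal entry of $d_k$ to the $i$th, then (ii) reads $u_i(B_k)_{i,i+1}=u_1^{-1}(B_k)_{2,1}$, which determines the $u_i$ up to a common sign. Only scalars $d_k=x_kI_n$ remain, and (iii) reads $x_{k+m}^n\det Q_k=x_k^n$. As $\prod\det Q_k=1$, these equations can be solved along the cycle, and they determine the $x_k^n$ up to a common factor. A factor common to all the $x_k$ does not affect $a$.
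\end{proof}

\section{The pentagram map on $\Gr(n,mn)$}

\subsection{Definition of the map}

The two definitions given in \cite{FMB}, for $m=2s$ and for $m=2s+1$, can be stated as one.

\begin{definition}
Let $V$ be a lift of a regular twisted $N$-gon $\wp$. The \emph{pentagram map} takes $\wp$ to the sequence $T(\wp)$ whose $k$th term is
\[
\langle V_{k+i}:\ 0\le i\le m,\ i\text{ even}\rangle\ \cap\ \langle V_{k+i}:\ 0\le i\le m,\ i\text{ odd}\rangle .
\]
\end{definition}

As in \cite{MB,FMB,Iz}, we find the intersection by splitting (\ref{rel}) into two halves. With $i$ always ranging over $0,\dots,m$, set
\begin{equation}\label{W}
W_k=\sum_{i\text{ odd}}V_{k+i}\,a_k^i=-\sum_{i\text{ even}}V_{k+i}\,a_k^i .
\end{equation}
The vectors in the intersection are the odd halves of the relations $\sum_iV_{k+i}x_i=0$ with $x_i\in\FF^n$. Since $\rho_k$ is a frame, these relations are given by $x_i=a_k^ix$ with $x\in\FF^n$. So the $k$th term of $T(\wp)$ is $\langle W_k\rangle$.

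We say that $T(\wp)$ is \emph{regular} if $(W_k,\dots,W_{k+m-1})$ is a frame for all $k$. As $W_{k+N}=MW_k$, this is precisely the condition for $T(\wp)$ to be a regular twisted $N$-gon, and $W$ is then one of its lifts.

We may use either half of (\ref{W}) for each vertex. Using them alternately, we get
\begin{equation}\label{alt}
W_{k+j}=(-1)^j\sum_{i:\ i+j\text{ odd}}V_{k+i+j}\,a_{k+j}^i,\qquad j=0,\dots,m.
\end{equation}
Only the $m$ blocks $V_{k+1},V_{k+3},\dots,V_{k+2m-1}$ occur on the right.

\begin{example}
For $m=3$ and $k=0$, formula (\ref{alt}) reads
\begin{align*}
W_0&=V_1a_0^1-V_3, & W_1&=-V_1a_1^0-V_3a_1^2,\\
W_2&=V_3a_2^1-V_5, & W_3&=-V_3a_3^0-V_5a_3^2 .
\end{align*}
\end{example}

If $a$ is a normalized array of $\wp$ and $T(\wp)$ is regular, we write $T(a)$ for the set of normalized arrays of $T(\wp)$. This is the pentagram map in coordinates. Its branches correspond to the finitely many choices in proposition \ref{coords}.

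\begin{remark}
Over $\CC$, the map in coordinates is generically defined. Indeed, the arrays form an irreducible variety, the product of $\GL(n)^{N-1}\times\SL(n)$ with a vector space. The regularity of $T(\wp)$ and the hypotheses of proposition \ref{coords} for $\wp$ and $T(\wp)$ are Zariski open conditions, so one example suffices. Let $a_k^0$ be a fixed diagonal matrix whose entries have distinct moduli and product $(-1)^{n(m-1)}$. Let $a_k^{m-1}$ be a fixed invertible matrix with positive entries, and let $a_k^1=\dots=a_k^{m-2}=0$. Then $\wp$ satisfies the hypotheses. The odd half of (\ref{W}) has a single term, so $T(\wp)$ is $\wp$ with its indices shifted.
\end{remark}

\subsection{Invariance under scaling}

For all $r\ge0$ define the weights
\[
\begin{array}{lll}
e_{2r}=0,\quad & e_{2r+1}=1 & \text{if } m=2s,\\[2pt]
e_{2r}=r,\quad & e_{2r+1}=r-s\quad & \text{if } m=2s+1.
\end{array}
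\]
For a nonzero $t\in\FF$, the \emph{scaling} is
\begin{equation}\label{scaling}
(t\cdot a)_k^i=t^{e_i}a_k^i .
\end{equation}
These are the two scalings of \cite{FMB}, whose parameter is $\mu=t$ in the even case and $\mu=t^s$ in the odd case. All we need about the weights is that, in both cases,
\begin{equation}\label{weights}
e_0=e_m=0,\qquad e_{i+j}=e_i+e_j\quad\text{whenever $i+j$ is odd}.
\end{equation}
Because $e_0=e_m=0$, the array $t\cdot a$ again belongs to a regular twisted $N$-gon.

From now on $V$ is a lift of $\wp$ with invariants $a$, and $V'$ is a lift of a polygon $\wp'$ with invariants $t\cdot a$. We denote by $W$ and $W'$ the corresponding sequences (\ref{W}).

\begin{lemma}\label{key}
If $T(\wp)$ is regular, then for every $k$ there is $g_k\in\GL(mn)$ such that
\begin{equation}\label{g}
g_kW_{k+j}=t^{e_j}\,W'_{k+j},\qquad j=0,\dots,m.
\end{equation}
\end{lemma}

\begin{proof}
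By (\ref{alt}), the span of the $m$ blocks $V_{k+1},V_{k+3},\dots,V_{k+2m-1}$ contains $\langle W_k,\dots,W_{k+m}\rangle=\FF^{mn}$. They therefore form a frame, and we can define a linear map $g_k$ by
\[
g_kV_{k+p}=t^{e_p}\,V'_{k+p},\qquad p=1,3,\dots,2m-1.
\]
Applying $g_k$ to (\ref{alt}) and using (\ref{weights}), we get
\[
g_kW_{k+j}=t^{e_j}(-1)^j\sum_{i:\ i+j\text{ odd}}V'_{k+i+j}\,t^{e_i}a_{k+j}^i=t^{e_j}\,W'_{k+j},
\]
where the last step is (\ref{alt}) for $V'$.

It remains to see that $g_k$ is onto. Since $(W_{k+1},\dots,W_{k+m})$ is a frame, (\ref{g}) shows that $g_k$ and $g_{k+1}$ both have image $\langle W'_{k+1},\dots,W'_{k+m}\rangle$. So the image of $g_k$ does not depend on $k$. It contains $\langle V'_{k+1}\rangle$ for every $k$, and hence it is $\FF^{mn}$.
\end{proof}

\begin{theorem}\label{lifts}
If $T(\wp)$ is regular, so is $T(\wp')$. Moreover, if a lift $(W_k\lambda_k)$ of $T(\wp)$ has invariants $b$, then the lift $(W'_k\lambda_k)$ of $T(\wp')$ has invariants $t\cdot b$.
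\end{theorem}

\begin{proof}
The map $g_k$ takes frames to frames, which gives the first claim. Applying it to the relation $\sum_{j=0}^mW_{k+j}\lambda_{k+j}\,b_k^j=0$ yields
\[
\sum_{j=0}^mW'_{k+j}\lambda_{k+j}\,t^{e_j}b_k^j=0 .
\]
Since $t^{e_m}b_k^m=-I_n$, this is the relation (\ref{rel}) for $(W'_k\lambda_k)$.
\end{proof}

Theorem \ref{lifts} holds for every $N$. The scaling commutes with (\ref{gauge}), so it acts on linear equivalence classes of polygons, and the theorem says that this action commutes with $T$. In coordinates we obtain the main theorem of \cite{FMB}, proved there in section 4.2 for even $m$ and in section 5.2 for odd $m$.

\begin{theorem}\label{main}
Let $N$ and $m$ be coprime. The pentagram map on $\Pm_N$, written in normalized coordinates, is invariant under the scaling (\ref{scaling}). That is, if $a$ is normalized and $T(\wp)$ is regular, then for every $t\ne0$ the array $t\cdot a$ is normalized, $T(\wp')$ is regular, and
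\[
T(t\cdot a)=t\cdot T(a).
\]
\end{theorem}

\begin{proof}
The scaling fixes every $a_k^0$ and multiplies each $B_k$ by a scalar, so it preserves the three conditions of definition \ref{normal}. If $b\in T(a)$, then $t\cdot b$ is therefore normalized, and by theorem \ref{lifts} it is an array of the regular polygon $T(\wp')$. Thus $t\cdot T(a)\subset T(t\cdot a)$. Replacing $(a,t)$ by $(t\cdot a,t^{-1})$ gives the other inclusion.
\end{proof}

The same matrices $\lambda_k$ normalize the image for every $t$, so the identity holds branch by branch. The proof also covers the other normalizations allowed in \cite{FMB}: we may replace (i) by any condition on the $a_k^0$, and (ii) by any equations that are homogeneous for the scaling.

\subsection{A Lax representation for the pentagram map}

We now introduce the scaling as a spectral parameter, in the manner of \cite{KS,MB,FMB}. One of the two halves in (\ref{W}) does not contain $V_{k+m}$. It gives $W_k=\rho_k\mathbf r_k$, where $\mathbf r_k=\mathbf r_k(a)$ is the block column with entries
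\[
(0,a_k^1,0,a_k^3,\dots,0,a_k^{m-1})\ \ \text{for even }m,\qquad
-(a_k^0,0,a_k^2,\dots,0,a_k^{m-1})\ \ \text{for odd }m.
\]
By (\ref{Q}) we have $(W_k,\dots,W_{k+m-1})=\rho_kN_k(a)$, where
\[
N_k(a)=(\mathbf r_k,\ Q_k\mathbf r_{k+1},\ \dots,\ Q_kQ_{k+1}\cdots Q_{k+m-2}\,\mathbf r_{k+m-1}).
\]

\begin{theorem}\label{lax}
Suppose that $T(\wp)$ is regular, and let $b$ be the invariants of any of its lifts $(W_k\lambda_k)$, for instance a normalized one. Put
\[
L_k(t)=N_k(t\cdot a)\,\mathrm{diag}(\lambda_k,\dots,\lambda_{k+m-1}).
\]
Then for every complex $t\ne0$ the matrix $L_k(t)$ is invertible, and
\begin{equation}\label{laxeq}
Q_k(t\cdot b)=L_k(t)^{-1}\,Q_k(t\cdot a)\,L_{k+1}(t).
\end{equation}
Consequently, the pentagram map preserves the function
\[
\det\bigl(Q_0(t\cdot a)\,Q_1(t\cdot a)\cdots Q_{N-1}(t\cdot a)-\eta I_{mn}\bigr)
\]
of $t$ and $\eta$, and with it the spectral curve on which this function vanishes.
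\end{theorem}

\begin{proof}
A real polygon is also a complex one, so we may take $\FF=\CC$. The frames $\rho'_k$ of $V'$ satisfy $\rho'_{k+1}=\rho'_kQ_k(t\cdot a)$. The matrices
\[
(W'_k\lambda_k,\dots,W'_{k+m-1}\lambda_{k+m-1})=\rho'_kL_k(t)
\]
are invertible and satisfy $\rho'_{k+1}L_{k+1}(t)=\rho'_kL_k(t)\,Q_k(t\cdot b)$, by theorem \ref{lifts}. Substituting for $\rho'_{k+1}$ and cancelling $\rho'_k$ gives (\ref{laxeq}). Finally, multiply (\ref{laxeq}) over $k=0,\dots,N-1$. Since $L_N(t)=L_0(t)$, the products $Q_0\cdots Q_{N-1}$ evaluated at $t\cdot a$ and at $t\cdot b$ are conjugate.
\end{proof}

\end{document}
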